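# A greedy construction of the model-complete core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky proved that every ω-categorical structure is homomorphically equivalent to a model-complete core. This core is unique up to isomorphism, it is finite or ω-categorical, and its orbits are primitive positive definable. We give a short elementary proof. List the elements of the structure, each infinitely often. Replace each in turn by an element whose primitive positive type over the earlier choices contains its own and is maximal. The chosen elements form the core.

## 1. Introduction

All structures are nonempty and have the same countable relational signature. "Countable" includes finite, and substructures are induced.

Two structures are *homomorphically equivalent* if each has a homomorphism to the other. A structure is a *core* if all its endomorphisms are embeddings. It is *model-complete* if every embedding between models of its theory is elementary, that is, preserves all first-order formulas. A *primitive positive (pp)* formula is an existentially quantified conjunction of atomic formulas, equalities included.

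**Theorem** (Bodirsky [2, Theorem 16]). *Every countable ω-categorical structure $A$ has a substructure $C$ such that:*

1. *$C$ is homomorphically equivalent to $A$.*
2. *For every $k\ge1$, every orbit of $\operatorname{Aut}(C)$ on $C^k$ is pp-definable in $C$.*
3. *$C$ is finite or ω-categorical.*
4. *$C$ is a model-complete core.*
5. *Every model-complete core homomorphically equivalent to $A$ is isomorphic to $C$.*

### Previous proofs

The theorem is the analogue for homomorphisms of Saracino's theorem on model companions [9]. It has been proved in several ways.

- **Bodirsky [2]** finds an endomorphic image of smallest age by König's lemma and analyses it by a second tree argument. He then uses an existentially complete extension, the homomorphism preservation theorem and Fraïssé's theorem.
- **Bodirsky, Hils and Martin [3]** use existential-positively closed models, built as direct limits, together with maximal positive types and core companions of theories. Related Ryll-Nardzewski theorems in positive logic appear in [4, 6].
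- **Pech and Pech [8]** use homomorphism-homogeneous structures, König's lemma and a Fraïssé class of hom-irreducible finite structures. They treat the larger class of weakly oligomorphic structures.
- **Barto, Kompatscher, Olšák, Van Pham and Pinsker [1, Section 5]** give the shortest published proof I know, which also covers weakly oligomorphic structures. It has two stages. A compactness argument produces a minimal closed left ideal of the endomorphism monoid. An associated category is then shown to have amalgamation, and the core is obtained from its Fraïssé limit.

Mottet and Pinsker [7] give a further construction under an additional Ramsey hypothesis.

### What is new

The contribution is the proof, and specifically the selection rule in Section 3. To my knowledge this construction of the core has not appeared before. One rule replaces both stages of [1].

- **No infinite object is minimised.** Each step picks a maximal element of a finite partially ordered set. We need no compactness argument, König's lemma or Zorn's lemma.
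- **No auxiliary limit structure is built.** The core is a set of elements picked from $A$. We need no expanded signature, amalgamation, Fraïssé limit or existentially closed model. The genericity these supply comes from visiting each element of $A$ infinitely often.

The one standard technique that remains is back-and-forth, which we write out.

We quote only the theorem of Engeler, Ryll-Nardzewski and Svenonius [5, Theorem 7.3.1]: *a countable structure is finite or ω-categorical if and only if its automorphism group has finitely many orbits on $k$-tuples for every $k$.* It serves only to translate the term "ω-categorical" in the hypothesis and in item 3.

Several ideas are borrowed. The role of maximal positive types is known from [3], and related notions appear in [1, 8]. Lemmas 1 and 2 are standard; compare [3, Section 2] and [8, Section 5]. Claim 1 is a positive form of the Tarski–Vaught argument. The rule itself resembles the classical construction of an atomic model inside a given model.

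## 2. Two lemmas

Tuples are finite and may be empty, and $uv$ denotes concatenation. The *type* $\operatorname{tp}(u)$ of a $k$-tuple $u$ in a structure is the set of pp formulas $\varphi(x_1,\dots,x_k)$ that it satisfies there. The type of the empty tuple is the set of true pp sentences. For tuples of equal length, possibly in different structures, write

$$u\le v \quad\text{if}\quad \operatorname{tp}(u)\subseteq\operatorname{tp}(v).$$

This relation is reflexive and transitive. It persists when we select the same coordinates on both sides, in any order and possibly with repetitions. We have $u\le h(u)$ for every homomorphism $h$. Up to logical equivalence, pp formulas are closed under conjunction and existential quantification.

Call a structure $Y$ *pp-finite* if, for each $k$, only finitely many subsets of $Y^k$ are pp-definable. Then the $k$-tuples of $Y$ have only finitely many types. Every countable ω-categorical structure is pp-finite, because definable sets are unions of orbits.

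**Lemma 1.** *Let $u$ be a tuple of a structure $X$, and let $Y$ be pp-finite.*

*(a) Some formula in $\operatorname{tp}(u)$ defines in $Y$ the set $\{v: u\le v\}$.*

*(b) If $v$ is a tuple of $Y$ with $u\le v$, then for every tuple $u'$ of $X$ there is a tuple $v'$ of $Y$ with $uu'\le vv'$.*

*Proof.* (a) The set is the intersection of the sets defined in $Y$ by the formulas in $\operatorname{tp}(u)$. There are only finitely many such sets, so a finite conjunction of these formulas defines it.

(b) Let $\varphi(x,x')$ be the formula that (a) gives for $uu'$. The pp formula $\exists x'\,\varphi(x,x')$ holds of $u$, hence of $v$. Let $v'$ be a witness. ∎

**Lemma 2.** *Let $X$ and $Y$ be countable, with $Y$ pp-finite. Let $u$ in $X$ and $v$ in $Y$ be tuples with $u\le v$.*

*(a) Some homomorphism $X\to Y$ maps $u$ to $v$.*

*(b) Suppose also that $X$ is pp-finite, and that $s\le t$ implies $t\le s$ for all tuples $s$ of $X$ and $t$ of $Y$. Then some isomorphism $X\to Y$ maps $u$ to $v$.*

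*Proof.* (a) Starting from $u\le v$, append the elements of $X$ one at a time on the left, and use Lemma 1(b) to extend the right. This gives sequences $(p_i)$ in $X$ and $(q_i)$ in $Y$, beginning with $u$ and $v$, such that $(p_i)$ exhausts $X$ and

$$(p_1,\dots,p_n)\le(q_1,\dots,q_n)\quad\text{for all } n.$$

Atomic formulas, including equalities, are pp. Hence $p_i\mapsto q_i$ is a well-defined homomorphism.

(b) Now $\le$ holds in both directions at every stage. So at alternate steps we may append the next element of $Y$ on the right, and use Lemma 1(b) to extend the left. Then both sequences are exhaustive, and $p_i\mapsto q_i$ and $q_i\mapsto p_i$ are mutually inverse homomorphisms. ∎

## 3. Proof of the theorem

### The construction

Let $a_1,a_2,\dots$ list the elements of $A$, **each infinitely often**. We choose $c_1,c_2,\dots\in A$ in turn. Write $s_n=(c_1,\dots,c_n)$, so that $s_0$ is empty. Types are computed in $A$.

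> **Rule.** Among the elements $c\in A$ with $s_{n-1}a_n\le s_{n-1}c$, let $c_n$ be one for which $\operatorname{tp}(s_{n-1}c)$ is maximal under inclusion.

Such an element exists, since $a_n$ is a candidate and there are only finitely many types of $n$-tuples. Let $C$ be the substructure on $\{c_1,c_2,\dots\}$.

**Claim 1.** *Every tuple of $C$ has the same type in $C$ as in $A$.*

*Proof.* A pp formula true of a tuple in $C$ is true of it in $A$, because inclusion is a homomorphism.

Conversely, let $u$ be a tuple of $C$, and suppose that $A\models\varphi(u,a)$ with $\varphi$ pp and $a\in A$. Choose $n$ with $a_n=a$, so large that all entries of $u$ occur in $s_{n-1}$. The rule gives $ua\le uc_n$, so $A\models\varphi(u,c_n)$. Thus a witness can always be found in $C$.

Now take a pp formula true of $u$ in $A$, and apply this to its quantifiers one after another. All the witnesses then lie in $C$, so the formula is true of $u$ in $C$. ∎

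In particular, $\le$ is unambiguous for tuples of $C$. Also $C$ is pp-finite, since its pp-definable relations are the restrictions of those of $A$.

**Claim 2.** *If $u$ is a tuple of $C$, $v$ is a tuple of $A$, and $u\le v$, then $v\le u$.*

*Proof.* We first treat $u=s_n$, by induction on $n$. The case $n=0$ is trivial. Suppose that $s_{n-1}c_n\le wd$, where $d$ is a single element. Then $s_{n-1}\le w$, so $w\le s_{n-1}$ by induction. Lemma 1(b) gives $e\in A$ with $wd\le s_{n-1}e$. Hence

$$s_{n-1}a_n\ \le\ s_{n-1}c_n\ \le\ wd\ \le\ s_{n-1}e .$$

So $e$ was a candidate at step $n$, and the maximal choice of $c_n$ forces $s_{n-1}e\le s_{n-1}c_n$. Therefore $wd\le s_n$.

Now let $u=(c_{i_1},\dots,c_{i_k})$ be arbitrary, and take $n\ge i_1,\dots,i_k$. By Lemma 1(b), $u\le v$ extends to $us_n\le vw$ for some $w\in A^n$. Since equalities are preserved, $v=(w_{i_1},\dots,w_{i_k})$. The first case gives $w\le s_n$, and selecting coordinates gives $v\le u$. ∎

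### The five assertions

**1. Homomorphic equivalence.** Inclusion is a homomorphism $C\to A$. By Claim 1, the empty tuples of $A$ and $C$ have the same type. So Lemma 2(a) gives a homomorphism $A\to C$.

**2. Orbits.** By Claim 2, Lemma 2(b) applies with $X=Y=C$. Hence the orbit of $u\in C^k$ is exactly $\{v\in C^k:u\le v\}$. This set is pp-definable by Lemma 1(a).

**3. Categoricity.** Since $C$ is pp-finite, item 2 shows that there are finitely many orbits on each $C^k$. So $C$ is finite or ω-categorical.

**4. Model-complete core.** Every first-order formula defines in $C$ a union of orbits. By items 2 and 3, it is equivalent in $C$ to a finite, possibly empty, disjunction of pp formulas. This equivalence belongs to $\operatorname{Th}(C)$. Hence every homomorphism between models of $\operatorname{Th}(C)$ preserves all first-order formulas, and $C$ is model-complete. In particular, endomorphisms of $C$ preserve negated atomic formulas, so they are embeddings.

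**5. Uniqueness.** Let $D$ be a model-complete core homomorphically equivalent to $A$. By item 1 there are homomorphisms $f\colon C\to D$ and $g\colon D\to C$. The endomorphism $f\circ g$ of $D$ is an embedding, hence elementary. So every tuple $t$ of $D$ satisfies

$$t\ \le\ g(t)\ \le\ f(g(t))\ \le\ t .$$

Thus $t$ and $g(t)$ have the same type. It follows that $g$ is injective, and that the pp-definable relations of $D$ are the preimages under $g$ of those of $C$. So $D$ is countable and pp-finite.

Let $s$ in $C$ and $t$ in $D$ satisfy $s\le t$. Then $s\le g(t)$, so $g(t)\le s$ by Claim 2, and hence $t\le s$. Finally, $f$ shows that the empty tuple of $C$ is $\le$ the empty tuple of $D$. Lemma 2(b) now gives $C\cong D$.

This proves the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**An example.** Let $A=(\mathbb Q_{\ge0},<)$. When $a_n>0$, the rule allows $c_n=a_n$. When $a_n=0$, it selects a positive number below all earlier choices, since this gains the formula $\exists y\,(y<x)$. With these choices $C=(\mathbb Q_{>0},<)$.

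**Weakly oligomorphic structures.** The proof used only that $A$ is countable and pp-finite. This is equivalent to being countable and weakly oligomorphic [8, Section 3]. So the extension of the theorem to that class [1, 8] is proved as well, with no change.

**Homogeneity** [2, Corollary 17]. Suppose that every pp-definable relation of $A$ is one of its basic relations. By Claim 1 the same holds in $C$. An isomorphism between finite substructures of $C$ then preserves types, so it extends to an automorphism by Lemma 2(b). Thus $C$ is homogeneous.

**Cores as endomorphic images.** Corollary 14 of [2] states that some endomorphic image of $A$ is a core, not necessarily a model-complete one. This is a separate statement: in the example, every endomorphic image has a least element, and so is not isomorphic to $C$. For completeness we derive it from Lemma 2(a).

**Proposition.** *Every countable pp-finite structure $A$ has an endomorphism whose image induces a core.*

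*Proof.* Take a variable $x_a$ for each $a\in A$. For a map $h\colon A\to A$, let $\operatorname{At}(h)$ be the set of atomic formulas in these variables that hold under $x_a\mapsto h(a)$. Call a set of such formulas *consistent* if each of its finite subsets is satisfiable in $A$.

Start with $\operatorname{At}(\mathrm{id})$, go through the countably many atomic formulas, and add each one that keeps the set consistent. The result is a maximal consistent set $\Phi$. By maximality, $\Phi$ contains every atomic formula in these variables that follows from finitely many of its members.

We may therefore define a structure $B$ as follows. Identify $a,b\in A$ when the formula $x_a=x_b$ lies in $\Phi$. Let $R$ hold of the classes of $b_1,\dots,b_k$ when $R(x_{b_1},\dots,x_{b_k})\in\Phi$.

A pp sentence true in $B$ is witnessed by finitely many members of $\Phi$, so it is true in $A$. By Lemma 2(a) there is a homomorphism $B\to A$. Composing it with the quotient map gives $g\colon A\to A$ with $\operatorname{At}(\mathrm{id})\subseteq\Phi\subseteq\operatorname{At}(g)$. In particular, $g$ is an endomorphism.

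If $f$ is an endomorphism of the substructure $g(A)$, then

$$\Phi\subseteq\operatorname{At}(g)\subseteq\operatorname{At}(f\circ g).$$

The last set is consistent, so all three are equal. Hence $f$ is injective and reflects every relation. That is, $f$ is an embedding. ∎
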